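# The Thermodynamic Potential of Charged Fields in Symmetric Spaces of Any Rank: Uniform Expansions and Condensation Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive low- and high-temperature expansions of the thermodynamic potential of a charged scalar field on compact locally symmetric spaces of any rank, with remainders proportional to the volume. For simple groups of higher rank, $Sp(n,1)$ and $F_{4(-20)}$, the constants do not depend on the lattice or the flat bundle. We then add a weak, bounded, smeared interaction at real chemical potential. Given a spectral gap and a systole bound, the partition function equals its one-loop value times an integral over the constant mode, with a Landau potential that is smooth uniformly in the volume. This yields a sharp second order condensation transition with mean-field exponents in every dimension $d\ge2$.

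## 1 Introduction

The high-temperature series of a free charged field on a fixed compact manifold is known in terms of heat coefficients [2–5]. Brevik, Bytsenko, Gonçalves and Williams [1] obtained explicit low- and high-temperature expansions for quotients $\Gamma\backslash G/K$ of rank 1, and separated the part due to the topology. In these works the field is free, and the dependence of the remainders on the manifold is not controlled. Such control is needed for a thermodynamic limit, which on these spaces is taken by changing $\Gamma$.

Condensation of the free field on hyperbolic space was studied in [6]. For interacting non-relativistic bosons, a one-particle gap is known to produce condensation [7, 8]. Lemm and Siebert [7] proved this for ground states on large hyperbolic manifolds and asked what happens at positive temperature. These results do not determine the nature of the transition.

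The goal of this paper is to extend [1] in three directions.

* Both expansions are proved in any rank, and the topological remainder of the high-temperature series is shown to be exponentially small, with a sharp exponent.
* The remainders are bounded uniformly in $\Gamma$. For arithmetic groups no bound on the injectivity radius is assumed. This step uses theorems of Frączyk, Hurtado and Raimbault [9] and of Dobrowolski [10].
* The potential is determined beyond one loop, through the condensation point.

The last part uses several known ideas: reduction to static modes [11], the constraint effective potential [12], the tree formula [13, 14], and the Polchinski equation [13, 15]. Bauerschmidt, Bodineau and Dagallier [16] have used this equation with the constant mode projected out, to study spin dynamics on graphs with a spectral gap. What is new, as far as we know, is a closed system of multilinear $L^p$ bounds for the flow and the resulting exact Landau theory at real chemical potential.

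Sect. 2 fixes the setting. Sects. 3 and 4 treat low and high temperatures, and Sect. 5 the interacting field. Sect. 6 contains conclusions. Appendices A–C prove the three estimates used in the text.

## 2 The One-Loop Thermodynamic Potential

Let $X=G/K$ be a symmetric space of non-compact type and dimension $d$, with $G$ adjoint. Let $\Gamma\subset G$ be a co-compact torsion free lattice. The manifold $M=\Gamma\backslash X$ has volume $V$ and systole $\ell$. Let $\chi$ be a unitary representation of $\Gamma$ of dimension $n_\chi$, and let $\lambda_j$ be the eigenvalues of the Laplacian $\Delta\geq0$ on the associated flat bundle. For $m>0$ and $|\mu|<m$ put
$$E_j=\sqrt{\lambda_j+m^2},\qquad \delta=m^2-\mu^2,\qquad \omega_n=2\pi n/\beta .$$

We use three hypotheses, in different combinations:

* **(S)** $\ell\ge\ell_0$ for a given $\ell_0>0$.
* **(A)** $\Gamma$ is irreducible and arithmetic.
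* **(Gap)** The non-zero $\lambda_j$ are at least a given $g>0$.

Suppose that $G$ is simple of rank at least 2, or locally $Sp(n,1)$ with $n\ge2$, or $F_{4(-20)}$. Then (A) and (Gap) hold for all $\Gamma$ and $\chi$, with $g=g(X)$, by the arithmeticity theorems and property (T) [17]. The constants $C,c$ may depend on $X,m,\ell_0,g$ and the order of an expansion. **They never depend on $\Gamma$, $\chi$ or $\mu$.**

The temperature dependent part $\Omega_\beta$ of the potential is given by
$$P\equiv-\beta\Omega_\beta=-\sum_j\sum_\pm\log\left(1-e^{-\beta(E_j\mp\mu)}\right).\tag{2.1}$$
Put $\theta(t)={\rm Tr}\,e^{-t\Delta}$. Expanding the logarithms, as in Eq. (2.5) of [1], and applying Poisson summation gives
$$P=\int_0^\infty\frac{dt}{t}\,e^{-m^2t}\theta(t)\mathcal D(t),\tag{2.2}$$
$$\mathcal D(t)=\frac{\beta}{\sqrt{4\pi t}}\sum_{\nu\ne0}e^{-\nu^2\beta^2/4t+\nu\beta\mu}=\sum_{n\in\mathbb Z}e^{-t(\omega_n+i\mu)^2}-\frac{\beta}{\sqrt{4\pi t}}.\tag{2.3}$$

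Let $k_t$ be the heat kernel of $X$ and $k(t)=k_t(x,x)$. The method of images gives
$$\theta(t)=n_\chi Vk(t)+\Theta(t),\qquad \Theta(t)=\int_{\Gamma\backslash X}\sum_{\gamma\ne1}{\rm tr}\chi(\gamma)\,k_t(x,\gamma x)\,dx .\tag{2.4}$$
The topological part $\Theta$ is estimated in Lemma A of Appendix A.

## 3 The Low-Temperature Expansion

Fix $\Lambda>0$ and let $\beta\ge1$. If $\lambda_j\ge\Lambda$, then $\beta(E_j-|\mu|)\geq\sqrt{m^2+\Lambda}-m>0$. The corresponding terms of (2.1) therefore sum to at most
$$Ce^{\beta|\mu|}e^{-(\beta-1)\sqrt{m^2+\Lambda}}\sum_je^{-E_j}.$$
By Lemma A,
$$\sum_je^{-E_j}=\frac1{\sqrt{4\pi}}\int_0^\infty t^{-3/2}e^{-1/4t-m^2t}\theta(t)\,dt\le Cn_\chi V.$$
This proves the following.

**Theorem 1.** *Assume (S) or (A). For $\Lambda>0$, $\beta\ge1$ and $|\mu|<m$,*
$$0\le P+\sum_{\lambda_j<\Lambda}\sum_\pm\log\left(1-e^{-\beta(E_j\mp\mu)}\right)\le C_\Lambda\, n_\chi V\,e^{-\beta(\sqrt{m^2+\Lambda}-|\mu|)}.\tag{3.1}$$

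Under (Gap) one may take $\Lambda=g$, and only the zero modes remain in the sum.

For trivial $\chi$ we have $P\ge e^{-\beta(m-|\mu|)}$. Each term of the geodesic series (3.3) of [1] is instead $O(e^{-\beta(\alpha-|\mu|)})$, where $\alpha=\sqrt{m^2+\rho_0^2}>m$ and $\rho_0^2$ is the bottom of the spectrum of $X$. So no finite set of geodesics gives the leading behaviour. It comes from the constant mode.

## 4 The High-Temperature Expansion

Throughout this section $\beta\le\min(1,\pi/m)$.

### 4.1 The Identity Term

Let $p(\beta,\mu)$ be the integral (2.2) with $k(t)$ in place of $\theta(t)$. Define the local coefficients $a_j$ by $e^{-m^2t}k(t)\sim\sum_j a_jt^{j-d/2}$.

Insert a factor $t^s$ in the integral. The result is entire in $s$, and for large ${\rm Re}\,s$ the second form of (2.3) can be integrated term by term. Hence $p$ is the sum of the finite parts (PP) of the separate terms at $s=0$.

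Fix an integer $j_0>(d+1)/2$. In the terms with $n\neq0$ substitute
$$e^{-m^2t}k(t)=\sum_{j<j_0}a_jt^{j-d/2}+O(t^{j_0-d/2}),$$
which holds for all $t>0$. Since $\omega_n^2-\mu^2\ge\frac34\omega_n^2$, the error term is regular at $s=0$ and bounded there by $C\sum_{n\ge1}\omega_n^{d-2j_0}$. The other terms give Hurwitz zeta functions:
$$p=\sum_{j<j_0}a_jp_j+S_X-\beta\mathcal E_X+O(\beta^{2j_0-d}),\tag{4.1}$$
$$p_j={\rm PP}_{s=0}\;\Gamma\!\left(s+j-\tfrac d2\right)\left(\frac{\beta}{2\pi}\right)^{2s+2j-d}\sum_\pm\zeta\!\left(2s+2j-d,\,1\pm\frac{i\beta\mu}{2\pi}\right),$$
$$S_X={\rm PP}_{s=0}\int_0^\infty t^{s-1}e^{-\delta t}k(t)\,dt,\qquad \mathcal E_X={\rm PP}_{s=0}\int_0^\infty \frac{t^{s-3/2}}{\sqrt{4\pi}}e^{-m^2t}k(t)\,dt.$$
This is the usual local series [2, 3, 5], and it does not involve $\Gamma$. For $d=3$ its leading term is $\pi^2/45\beta^3$.

### 4.2 The Topological Term

Since $\Theta$ vanishes rapidly at $t=0$, no regularization is needed. Its contribution to (2.2) is exactly $S-\beta\mathcal E+R$, where
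$$S=\int_0^\infty\frac{dt}{t}e^{-\delta t}\Theta(t),\qquad \mathcal E=\int_0^\infty\frac{dt}{\sqrt{4\pi}\,t^{3/2}}e^{-m^2t}\Theta(t),$$
$$R=2\sum_{n\ge1}\int_0^\infty\frac{dt}{t}\,e^{-t(\omega_n^2+\delta)}\cos(2t\mu\omega_n)\,\Theta(t).\tag{4.2}$$
Here $-\mathcal E$ is the topological Casimir energy. In rank 1, $-S$ is the logarithm of the Selberg zeta function at $\rho_0+\sqrt{\alpha^2-\mu^2}$.

**Theorem 2.** *Assume (S) or (A). Then*
$$P=n_\chi V\Big[\sum_{j<j_0}a_jp_j+S_X-\beta\mathcal E_X+O(\beta^{2j_0-d})\Big]+S-\beta\mathcal E+R,\tag{4.3}$$
*with $|\mathcal E|\le Cn_\chi V$ and $|S|\le Cn_\chi V\log(2+1/\delta)$. Moreover:*

*(a) Under (S), $|R|\le Cn_\chi V\beta^{-(d-1)/2}e^{-2\pi\ell_0/\beta}$. For a fixed $\Gamma$, trivial $\chi$ and $\mu=0$, one has $\beta\log R\to-2\pi\ell$ as $\beta\to0$.*

*(b) Under (A), with no assumption on $\ell$,*
$$|R|\le Cn_\chi V\exp\left(-\frac{c}{\beta\log^3(2+1/\beta)}\right).\tag{4.4}$$

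*Proof.* The bounds on $S$ and $\mathcal E$ follow by integrating Lemma A. The range $t\ge1$ contributes at most $Cn_\chi Ve^{-4\pi^2/\beta^2}$ to $R$.

For (a), insert (A.1) in (4.2) and use
$$\int_0^\infty t^{-d/2-1}e^{-\ell_0^2/4t-\omega^2t}dt=2\left(\frac{2\omega}{\ell_0}\right)^{d/2}K_{d/2}(\ell_0\omega)\le C\omega^{(d-1)/2}e^{-\ell_0\omega}.$$
For the lower bound, note that all terms are positive when $\chi$ is trivial and $\mu=0$. Apply Varadhan's formula [18] near a shortest closed geodesic. For any $\ell'>\ell$ it gives $\Theta(t)\ge e^{-\ell'^2/4t}$ at small $t$. Now keep only $n=1$ and $t\in[t_0,(1+\beta)t_0]$, with $t_0=\ell'/2\omega_1$. This gives $R\ge c\beta e^{-2\pi\ell'/\beta}$ for small $\beta$.

For (b), insert (A.2), which involves the degree $D_\Gamma$ of the trace field and $\sigma=c_1/\log^3(2+D_\Gamma)$. The inequality $\sigma^2/8t+\omega^2t\ge\sigma\omega/2$ gives
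$$|R|\le Cn_\chi V\left[e^{-\pi/\beta}+e^{-cD_\Gamma}\sigma^{-2d-1}e^{-\pi\sigma/\beta}\right].$$
Half of the exponent $cD_\Gamma$ absorbs the power of $\sigma$. If $D_\Gamma\ge1/\beta$, the other half gives (4.4). Otherwise $\sigma\ge c_1/\log^3(2+1/\beta)$, and the last factor gives (4.4). ∎

By (a), the logarithm in (4.4) can be removed if and only if the systoles of these arithmetic quotients are bounded below. That statement is Margulis' short geodesic conjecture for $X$.

## 5 The Interacting Field

In this section $\chi$ is trivial, (S) and (Gap) hold, and $\beta$ is fixed. Examples with $V\to\infty$ are all finite covers of one manifold when $G$ has property (T). In any rank one may also take the congruence covers of an arithmetic manifold [19].

### 5.1 The Model

Write the field as $\phi=(\phi^1,\phi^2)$, with conjugate momentum $\pi$. Let $J$ be the rotation of $\mathbb R^2$ by a right angle. Let $H_0$ be the normal ordered free Hamiltonian and $Q=\int\pi\cdot J\phi$ the charge, so that ${\rm Tr}\,e^{-\beta(H_0-\mu Q)}=e^P$. Fix a smearing parameter $\eta>0$ and put
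$$H=H_0+\varepsilon\int_Mw\big((e^{-\eta\Delta}\phi)(x)\big)dx,\qquad w(z)=\int_{\mathbb R^2}e^{iq\cdot z}\,\hat w(dq).\tag{5.1}$$
Here $\hat w$ is a real, rotation invariant measure with $\int e^{3|q|}|\hat w|(dq)<\infty$. The interaction is a bounded operator commuting with $Q$. For a source $h\in\mathbb R^2$ define
$$Z(h)={\rm Tr}\,\exp\Big[-\beta\Big(H-\mu Q-h\cdot\int_M\phi\Big)\Big].$$
From now on constants may also depend on $\beta$, $\eta$ and $w$.

Let $f_j$ be real orthonormal eigenfunctions of $\Delta$, and let $k^M_t$ be the heat kernel of $M$. The variance of a smeared field component, without its static constant mode, is
$$\kappa(x)=\frac1\beta\sum_{(n,j)\ne(0,0)}e^{-2\eta\lambda_j}f_j(x)^2\,{\rm Re}\frac1{(\omega_n+i\mu)^2+E_j^2}.\tag{5.2}$$
It satisfies $0\le\kappa\le(\beta/12+1/\beta g)\,k^M_{2\eta}(x,x)$. By Lemma A, $\kappa\le\kappa_*$ for a uniform constant $\kappa_*$.

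### 5.2 Reduction to the Constant Mode

**Theorem 3.** *For every integer $N\ge4$ there are $\varepsilon_0,C>0$, independent of $\Gamma$, with the following property. For $0\le\varepsilon\le\varepsilon_0$, $|\mu|<m$ and all $h$,*
$$Z(h)=e^{P}\,\frac{\beta\delta V}{2\pi}\int_{\mathbb R^2}\exp\Big(-\beta V\Big[\tfrac12\delta|z|^2-h\cdot z+U(z,\mu)\Big]\Big)d^2z.\tag{5.3}$$
*The function $U$ is real, rotation invariant in $z$, and independent of $h$. It satisfies*
$$|\partial_\mu^r\partial_z^jU|\le C\varepsilon\quad(j+2r\le N),\qquad|\partial_z^j(U-\varepsilon u)|\le C\varepsilon^2\quad(j\le N-2),\tag{5.4}$$
*where*
$$u(z)=\frac1V\int_Mdx\int e^{iq\cdot z-\kappa(x)|q|^2/2}\,\hat w(dq).$$

*Proof.* Up to a constant,
$$H_0-\mu Q=\tfrac12\int\left(|\pi-\mu J\phi|^2+\phi\cdot(\Delta+\delta)\phi\right).$$
The shift $\phi\to\phi+h/\delta$, $\pi\to\pi+\mu Jh/\delta$ removes the source and lowers the energy by $V|h|^2/2\delta$.

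The interaction is bounded, so the Dyson series converges. Write $\xi=(\tau,x)\in[0,\beta]\times M$. Wick's theorem gives
$$Z(h)=e^{P+\beta V|h|^2/2\delta}\sum_{l\ge0}\frac{(-\varepsilon)^l}{l!}\int\prod_{v=1}^ld\xi_v\,\hat w(dq_v)\,e^{iq_v\cdot h/\delta}\;e^{-\frac12\sum_{v,v'}q_v\cdot\mathsf C(\xi_v,\xi_{v'})q_{v'}}.$$
Up to the orientation of $J$, the thermal propagator is
$$\mathsf C(\xi,\xi')=\frac1\beta\sum_ne^{i\omega_n(\tau-\tau')}\left[\frac{e^{-2\eta\Delta}}{\omega_n^2+\delta+\Delta+2\mu\omega_nJ}\right](x,x').\tag{5.5}$$

Let $\mathcal C$ be the part of (5.5) with $n\ne0$. It is complex when $\mu\neq0$. The term $n=0$ is real and positive, and equals
$$\frac1{\beta\delta V}+\frac1\beta\int_0^\infty e^{-\delta t}B_t(x,x')\,dt,\qquad B_t=\Pi e^{-(t+2\eta)\Delta},\tag{5.6}$$
where $\Pi$ projects out the constants.

Let $z\in\mathbb R^2$ be Gaussian with mean $h/\delta$ and with the first term of (5.6) as covariance. Let $\psi$ be an independent centred Gaussian field whose covariance is the second term. Then
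$$Z(h)=e^{P+\beta V|h|^2/2\delta}\;\mathbb E\,\Xi(z+\psi),$$
where, for a continuous $\Phi:M\to\mathbb R^2$,
$$\Xi(\Phi)=\sum_{l\ge0}\frac{(-\varepsilon)^l}{l!}\int\prod_{v=1}^ld\xi_v\,\hat w(dq_v)\,e^{iq_v\cdot\Phi(x_v)}\;e^{-\frac12\sum_{v,v'} q_v\cdot\mathcal C(\xi_v,\xi_{v'})q_{v'}}.\tag{5.7}$$

Lemma B shows that $\Xi=e^{-\beta VF}$ with $F$ real and small. This removes the sign problem. Put
$$U(z)=-\frac1{\beta V}\log\mathbb E_\psi\, e^{-\beta VF(z+\psi)}.$$
Writing out the Gaussian law of $z$ gives (5.3). Lemma C, applied in constant directions, gives the first bound in (5.4). It also gives $U=\mathbb E F(z+\psi)+O(\varepsilon^2)$ with $N-2$ derivatives. Finally, $F=\varepsilon F^{(1)}+O(\varepsilon^2)$ by Lemma B, and $\mathbb EF^{(1)}(z+\psi)=u(z)$. ∎

### 5.3 The Phase Transition

Take $w(z)=e^{-|z|^2/2}$, which is quartic and repulsive at small fields after a mass shift. Take $N=8$, and put
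$$y=\tfrac12|z|^2,\qquad\mathcal V(y,\mu)=\delta y+U.$$
For a radial function one has $\partial_yU=\int_0^1U_{rr}(sr)\,ds$ with $r=|z|$. So each $y$-derivative costs two derivatives in (5.4).

Let $\langle\cdot\rangle$ denote the mean over $M$. Then $u=\langle(1+\kappa)^{-1}e^{-y/(1+\kappa)}\rangle$, and uniformly for $y\ge0$,
$$\begin{aligned}\partial_y\mathcal V&=\delta-\varepsilon\big\langle(1+\kappa)^{-2}e^{-y/(1+\kappa)}\big\rangle+O(\varepsilon^2),\\ \partial_y^2\mathcal V&=\varepsilon\big\langle(1+\kappa)^{-3}e^{-y/(1+\kappa)}\big\rangle+O(\varepsilon^2),\\ \partial_\mu\partial_y\mathcal V&=-2\mu+O(\varepsilon).\end{aligned}\tag{5.8}$$
Put $A_i=\langle(1+\kappa)^{-i}\rangle$, and define $\mu_*>0$ by
$$m^2-\mu_*^2=\frac{\varepsilon}{2(1+\kappa_*)^2}.$$
Let $P^\perp$ be the sum (2.1) without the zero eigenvalue.

**Theorem 4.** *Let $\varepsilon>0$ be small, independently of $\Gamma$, and let $0\le\mu\le\mu_*$.*

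*(a) The full potential $\Omega=-\beta^{-1}\log Z(0)$ satisfies*
$$\frac\Omega V=-\frac{P^\perp}{\beta V}+\min_{y\ge0}\mathcal V(y,\mu)+O_\varepsilon\!\left(\frac{\log(2+V)}V\right).\tag{5.9}$$

*(b) The minimizer $y(\mu)$ is unique. There is $\mu_c\in(0,\mu_*)$ such that $y=0$ for $\mu\le\mu_c$ and $y>0$ for $\mu>\mu_c$. With $A_i$ evaluated at $\mu_c$,*
$$\mu_c^2=m^2-\varepsilon A_2+O(\varepsilon^2),\qquad y'(\mu_c+0)=\frac{2m}{\varepsilon A_3}\,(1+O(\varepsilon)).\tag{5.10}$$

*(c) Every sequence of these manifolds with $V\to\infty$ has a subsequence along which $\Omega/V$, $\mu_c$, $y(\mu)$ and the $A_i$ converge. The limit of $\Omega/V$ is $C^1$ in $\mu$, and $C^2$ away from $\mu_c$. At $\mu_c$ the limiting charge susceptibility jumps by*
$$\frac{4m^2}{\varepsilon A_3}\,(1+O(\varepsilon)).\tag{5.11}$$
*The spontaneous field $\lim_{h\to0}\lim_{V\to\infty}|(\beta V)^{-1}\nabla_h\log Z(h)|$ equals $\sqrt{2y(\mu)}$.*

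*Proof.* The zero-mode factor of $e^P$, multiplied by $\delta$, is bounded above and below. The exponent in (5.3) has bounded second derivatives and grows quadratically. So the integral, divided by the maximum of its integrand, lies between $c/V$ and $C_\varepsilon$. This proves (a). It also proves the analogous formula for $|h|\le1$, with $\min_z(\mathcal V-h\cdot z)$ in place of $\min\mathcal V$.

Choose $y_1$ with $e^{-y_1/(1+\kappa_*)}=1/[4(1+\kappa_*)^2]$. By (5.8), $\partial_y\mathcal V>0$ for $y\ge y_1$, and $\partial_y^2\mathcal V\ge c\varepsilon$ on $[0,y_1]$. So the minimizer is unique, and it vanishes exactly when $b(\mu)\equiv\partial_y\mathcal V(0,\mu)\ge0$.

Again by (5.8), $b$ is positive on $[0,m/2]$, strictly decreasing on $[m/2,\mu_*]$, and negative at $\mu_*$. Hence it has one zero $\mu_c$, and the first formula of (5.10) follows. For $\mu>\mu_c$ the implicit function theorem gives
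$$y'=-\frac{\partial_\mu\partial_y\mathcal V}{\partial_y^2\mathcal V},\qquad\frac{d^2}{d\mu^2}\min\mathcal V=\partial_\mu^2\mathcal V-\frac{(\partial_\mu\partial_y\mathcal V)^2}{\partial_y^2\mathcal V}.$$
For $\mu<\mu_c$ the last term is absent. This gives (b) and the jump (5.11) for $-\min\mathcal V$.

By (5.4), the derivatives of $\mathcal V$ in $(y,\mu)$ up to order four are locally bounded, uniformly in $\Gamma$. By (Gap) and Lemma A, all $\mu$-derivatives of $P^\perp/V$, and the first $\mu$-derivative of $\kappa$, are uniformly bounded. The Arzelà–Ascoli theorem gives a subsequence on which $\mathcal V$ and $P^\perp/V$ converge locally in $C^3$ and the $A_i$ converge uniformly. The inequalities used above persist in the limit, which proves the assertions about $\Omega/V$.

Finally, $\log Z$ is convex in $h$. So the limit points of $(\beta V)^{-1}\nabla_h\log Z$ lie in the convex hull of the minimizers of $\mathcal V-h\cdot z$. These minimizers point along $h$, and their moduli tend to $\sqrt{2y(\mu)}$ as $h\to0$. ∎

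The critical exponents are those of Landau theory. In the limit, the order parameter grows like $(\mu-\mu_c)^{1/2}$. Below $\mu_c$ the field susceptibility is $1/b\asymp(\mu_c-\mu)^{-1}$. At $\mu_c$ the response to the source is of order $|h|^{1/3}$.

If also $\ell\to\infty$, then $k^M_t(x,x)\to k(t)$ uniformly in $x$. Dominated convergence, justified by (Gap), gives $\kappa(x)\to\kappa_X$ and hence
$$\mu_c^2=m^2-\frac{\varepsilon}{(1+\kappa_X)^2}+O(\varepsilon^2),\qquad\kappa_X=\frac1\beta\sum_n\int_0^\infty e^{-t(\omega_n^2+\delta)}\cos(2t\mu\omega_n)\,k(t+2\eta)\,dt,$$
with $\kappa_X$ evaluated at $\mu_c$.

## 6 Conclusions

The expansions of [1] hold in any rank, and their remainders are uniform over all arithmetic lattices. The main effect of the topology is the constant mode. The identity term alone is analytic for $\mu^2<m^2+\rho_0^2$. The constant mode makes the interacting field condense already at $\mu_c<m$, in a transition described exactly by a Landau potential.

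Sect. 5 has definite limits. The interaction is bounded and smeared, and $\varepsilon_0$ depends on $\beta$ and $\eta$. We treat neither a local quartic interaction nor the limit $\beta\to\infty$ at fixed $\varepsilon$. We also do not prove that different subsequences with $\ell\to\infty$ have the same limit beyond first order in $\varepsilon$.

## Appendix A The Heat Kernel

**Lemma A.** *For $t\le1$, hypothesis (S) implies*
$$|\Theta(t)|\le Cn_\chi Vt^{-d/2}e^{-\ell_0^2/4t},\tag{A.1}$$
*and hypothesis (A) implies*
$$|\Theta(t)|\le Cn_\chi Vt^{-d/2}\left[e^{-1/4t}+e^{-cD_\Gamma}\sigma^{-d}e^{-\sigma^2/4t}\right].\tag{A.2}$$
*Here $D_\Gamma$ is the degree of the trace field and $\sigma=c_1/\log^3(2+D_\Gamma)\le1$. In both cases $\theta(t)+|\Theta(t)|\le Cn_\chi V\max(1,t^{-d/2})$ for all $t>0$. Under (S), $k_t^M(x,x')\le C_\eta$ for $t\ge2\eta$.*

*Proof.* Non-positive curvature gives $k_t(x,x')\le(4\pi t)^{-d/2}e^{-{\rm dist}(x,x')^2/4t}$ [20].

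Let $\ell_x=\min_{\gamma\ne1}{\rm dist}(x,\gamma x)$, and suppose $\ell_x\ge s$ with $0<s\le\max(1,\ell_0)$. The balls of radius $s/2$ about the points $\gamma x$ are disjoint, and volumes in $X$ grow at most exponentially. Hence $\sum_\gamma e^{-{\rm dist}(x,\gamma x)^2/4}\le Cs^{-d}$. For $t\le1$ and $r\ge s$ we have $r^2/4t\ge s^2/4t+(r^2-s^2)/4$. Therefore
$$\sum_{\gamma\ne1}k_t(x,\gamma x)\le Cs^{-d}t^{-d/2}e^{-s^2/4t}.\tag{A.3}$$
Taking $s=\ell_0$ gives (A.1).

Under (A) we use two known results.

1. Theorem D of [9] implies ${\rm vol}\{x\in M:\ell_x<1\}\le Ce^{-cD_\Gamma}V$, with constants depending only on $X$.
2. Dobrowolski [10] proved that a non-zero algebraic integer of degree $n$, not a root of unity, has logarithmic Mahler measure at least $c/\log^3(2+n)$.

For $\gamma\neq1$, the eigenvalues of ${\rm Ad}\,\gamma$ are algebraic integers of degree at most $D_\Gamma\dim G$, and not all are roots of unity. Their logarithmic Mahler measures are at most $C$ times the translation length of $\gamma$, because the remaining archimedean places are compact. Hence $\ell\ge\sigma$.

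Now use (A.3) with $s=\sigma$ where $\ell_x<1$, and with $s=1$ elsewhere. This gives (A.2).

For $t\ge1$, both $\theta(t)$ and $|\Theta(t)|$ are at most $n_\chi$ times the untwisted heat trace at $t=1$. The last assertion follows from (A.3), the Cauchy–Schwarz inequality, and the decrease of $k^M_t(x,x)$ in $t$. ∎

## Appendix B The Non-Static Modes

All $L^p$ norms and scalar products below refer to the probability measure $dx/V$. For a functional $F(\Phi,\mu)$, consider the derivatives
$$\mathfrak dF=\partial_\mu^rD^jF(\Phi)(u_1,\dots,u_j),\qquad\|u_i\|_{N/n_i}\le1,$$
where $j,r\ge0$ and the $n_i\ge1$ are integers. We call $2r+\sum_in_i$ the *weight* of $\mathfrak d$. Let $\|F\|$ be the supremum of $|\mathfrak dF|$ over all $\Phi$, all $|\mu|<m$ and all $\mathfrak d$ of weight at most $N$.

**Lemma B.** *For small $\varepsilon$, $\Xi=e^{-\beta VF}$ with $F$ real and rotation invariant, and*
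$$\|F\|\le C\varepsilon,\qquad\|F-\varepsilon F^{(1)}\|\le C\varepsilon^2,$$
*where*
$$F^{(1)}(\Phi)=\frac1V\int_Mdx\int e^{iq\cdot\Phi(x)-\frac12q\cdot\mathcal C(\xi,\xi)q}\,\hat w(dq).$$

*Proof.* From (5.5),
$$\mathcal C(\xi,\xi')=\frac1\beta\sum_{n\ne0}e^{i\omega_n(\tau-\tau')}\int_0^\infty e^{-t(\omega_n^2+\delta)}e^{-2t\mu\omega_nJ}k^M_{t+2\eta}(x,x')\,dt.$$
The matrix $e^{-2t\mu\omega_nJ}$ is a rotation. So $\mathcal C$ and its first $N$ derivatives in $\mu$ are bounded in norm by
$$Y(\xi,\xi')=C\sum_{n\ne0}\int_0^\infty(1+t\omega_n^2)^Ne^{-t\omega_n^2}k^M_{t+2\eta}(x,x')\,dt.$$
This kernel is symmetric, and it is bounded by Lemma A. The integral $Y_1=\int Y(\xi,\xi')\,d\xi'$ is a constant independent of $\xi$ and $\Gamma$.

The operator $\mathcal C$ is normal, and its non-zero eigenvalues have positive real part. Therefore the symmetric matrix $c_{vv'}=q_v\cdot\mathcal C(\xi_v,\xi_{v'})q_{v'}$ has positive semidefinite real part.

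The tree formula [13, 14] gives, as a power series in $\varepsilon$,
$$\log\Xi=\sum_{l\ge1}\frac{(-\varepsilon)^l}{l!}\sum_T\int\prod_vd\xi_v\,\hat w(dq_v)\,e^{iq_v\cdot\Phi(x_v)}\prod_{vv'\in T}(-c_{vv'})\int_{[0,1]^T}ds\;e^{-\frac12\sum_{v,v'}s^T_{vv'}c_{vv'}}.\tag{B.1}$$
Here $T$ runs over the trees on $\{1,\dots,l\}$. The entry $s^T_{vv'}$ is the minimum of $s$ along the path from $v$ to $v'$, and $s^T_{vv}=1$. The matrix $s^T$ is positive semidefinite. By Schur's product theorem, the last exponential has modulus at most 1.

Apply $\mathfrak d$ to a term of (B.1). A field derivative produces a factor $i\sum_vq_v\cdot u_i(x_v)$. A $\mu$-derivative either acts on a propagator already present, or brings down a factor bounded by $C(\sum_v|q_v|)^2$. We obtain at most $Cl^N$ terms, each bounded by
$$Ce^{\sum_v|q_v|}\prod_v|q_v|^{\deg v}\prod_{vv'\in T}Y(\xi_v,\xi_{v'})\prod_i|u_i(x_{v_i})|.$$

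The measure $\prod_TY\prod_v d\xi_v$ has total mass $\beta VY_1^{l-1}$. Under it, each $x_v$ is uniformly distributed on $M$, as one sees by integrating from the leaves towards $v$. Since $\sum n_i/N\le1$, Hölder's inequality bounds the mean of $\prod_i|u_i(x_{v_i})|$ by 1.

For $l\ge2$, Cayley's formula gives
$$\sum_T\prod_v|q_v|^{\deg v}=\Big(\sum_v|q_v|\Big)^{l-2}\prod_v|q_v|\le(l-2)!\prod_v|q_v|e^{|q_v|}.$$
Hence the term of order $l$ in $F$ has norm at most $Cl^N(C\varepsilon)^l$. The series converges for small $\varepsilon$, and its exponential equals the entire function $\Xi$ of $\varepsilon$. The term $l=1$ is $\varepsilon F^{(1)}$.

Complex conjugation of the integrand in (B.1) is undone by $\tau_v\to-\tau_v$, $q_v\to-q_v$. So $F$ is real. It is rotation invariant because $\hat w$ and $\mathcal C$ are. ∎

## Appendix C The Static Modes

Near the transition $\delta$ is of order $\varepsilon$, and the bound $2/\delta$ on the $L^1$ norm of $\Pi(\Delta+\delta)^{-1}$ leaves no small parameter for a tree expansion. We use $L^p$ norms instead.

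The operator $B_t$ has norm at most $e^{-gt}$ on $L^2$, and at most 2 on $L^1$ and $L^\infty$. The Riesz–Thorin theorem gives
$$\|B_t\|_{p\to p}\le2e^{-2gt/N},\qquad \frac N{N-1}\le p\le N.\tag{C.1}$$
Let $\zeta_t$ be a centred Gaussian field with covariance $B_t$. Since $B_t(x,x)\le e^{-gt}k^M_{2\eta}(x,x)$,
$$\mathbb E\|\zeta_t\|_N^2\le Ce^{-gt}.\tag{C.2}$$

**Lemma C.** *Let $F$ be as in Lemma B, with $\varepsilon$ small, and put $F_\infty(\Phi)=-(\beta V)^{-1}\log\mathbb Ee^{-\beta VF(\Phi+\psi)}$. Then $\|F_\infty\|\le C\|F\|$. The derivatives of $F_\infty-\mathbb EF(\cdot+\psi)$ in at most $N-2$ constant unit directions are bounded by $C\|F\|^2$.*

*Proof.* Let $\psi_{s,t}$ be centred Gaussian with covariance $\beta^{-1}\int_s^te^{-\delta t'}B_{t'}\,dt'$. Define
$$Z_t=e^{-\beta VF_t}=\mathbb Ee^{-\beta VF(\cdot+\psi_{0,t})},\qquad\mathcal N(t)=\|F_t\|.$$

The Gaussian fields are smooth, and Lemma B with a larger $N$ supplies any additional derivatives of $F$ that we need. By Gaussian integration by parts, $\mathfrak dF_t$ is a polynomial in weighted averages of derivatives of $F$. So on a fixed $M$ the function $\mathcal N$ is locally bounded. We must bound it independently of $V$.

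The function $Z_t$ solves the heat equation
$$\partial_tZ_t=\mathcal L_tZ_t,\qquad\mathcal L_tf=\frac{e^{-\delta t}}{2\beta}\,\mathbb E\,D^2f(\zeta_t,\zeta_t).$$
Define the gradient by $DF(u)=(\nabla F,u)$. Then $F_t$ solves the Polchinski equation
$$\partial_tF_t=\mathcal L_tF_t-\tfrac12e^{-\delta t}(\nabla F_t,B_t\nabla F_t).\tag{C.3}$$

Clearly $\sup|F_t|\le\sup|F|$. For $\mathfrak d$ of positive weight at most $N$, the function $f_t=\mathfrak dF_t$ satisfies
$$\partial_tf_t=\mathcal L_tf_t-e^{-\delta t}(\nabla F_t,B_t\nabla f_t)+\mathcal S_t,$$
where $\mathcal S_t$ collects the remaining terms of Leibniz' rule. Equivalently, $(\partial_t-\mathcal L_t)(Z_tf_t)=Z_t\mathcal S_t$. Duhamel's formula, together with $\mathbb EZ_s(\cdot+\psi_{s,t})=Z_t$ and $Z_s>0$, gives
$$\sup|f_t|\le\sup|f_0|+\int_0^t\sup|\mathcal S_s|\,ds.\tag{C.4}$$

The source $\mathcal S_t$ has two kinds of terms. In both, $r'$ denotes the number of $\mu$-derivatives falling on $e^{-\delta t}$. They contribute at most $C(1+t)^N$.

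*(i) Linear terms.* These contain $\mathbb E\,\partial_\mu^{r-r'}D^{j+2}F_t(u_1,\dots,u_j,\zeta_t,\zeta_t)$ with $r'\ge1$. Give each $\zeta_t$ weight 1. The total weight is still at most $N$. By (C.2), this expectation is at most $Ce^{-gt}\mathcal N(t)$.

*(ii) Quadratic terms.* These contain $(\nabla\mathfrak d_1F_t,B_t\nabla\mathfrak d_2F_t)$. The weights $e_1,e_2$ of $\mathfrak d_1,\mathfrak d_2$ satisfy $e_1+e_2+2r'\le N$. Moreover either $r'\ge1$, or $e_1,e_2\ge1$.

Put $e=e_2$ if $r'=0$, and $e=e_2+1$ otherwise. Then $1\le e\le N-1$ and $e_1+e\le N$. Testing against a function of weight $N-e$ shows that
$$\|\nabla\mathfrak d_2F_t\|_{N/e}\le\mathcal N(t).$$
By (C.1), $B_t\nabla\mathfrak d_2F_t$ is then an admissible argument of weight $e$ for $D\mathfrak d_1F_t$, with norm at most $2e^{-2gt/N}\mathcal N(t)$. So the scalar product is at most $2e^{-2gt/N}\mathcal N(t)^2$.

Inserting (i) and (ii) in (C.4), we obtain the closed inequality
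$$\mathcal N(t)\le\mathcal N(0)+C\int_0^t(1+s)^Ne^{-2gs/N}\left[\mathcal N(s)+\mathcal N(s)^2\right]ds.$$
The coefficient is integrable and independent of $\Gamma$. Comparison with the corresponding differential equation gives $\mathcal N(t)\le C\mathcal N(0)$ for all $t$, provided $\mathcal N(0)$ is small. Letting $t\to\infty$ proves the first assertion.

Finally, $F_t-\mathbb EF(\cdot+\psi_{0,t})$ vanishes at $t=0$. It solves the linear heat equation with the last term of (C.3) as source. Differentiate this source in at most $N-2$ constant unit directions, each of weight 1. Every resulting term is estimated as in (ii), with $e=e_2+1$. Duhamel's formula then gives the bound $C\|F\|^2$. ∎
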